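# The bending limit of prestrained plates with an arbitrary midplate metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit at order $h^2$ for plates of thickness $h$ with prestrain metric $G(x')+hG_1(x',x_3/h)+o(h)$. We impose no condition on the curvature of $G$ or on the thickness average of $G_1$, and the material may be heterogeneous. This proves, at the bending order, the conjecture of Lewicka and Lučić that their zero-mean hypothesis can be removed. It also answers an open question of Padilla-Garza. The main step shows that every first-order variation of the metric of a $W^{2,2}$ surface can be realized at vanishing bending cost. Finally, we show that the hypothesis cannot be dropped at order $h^4$, and we identify the exact condition for that scaling.

## 1. Introduction

### 1.1 Setting

Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain, $J=(-\frac12,\frac12)$ and $\Omega=\omega\times J$. Write $x=(x',t)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_t)$.

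We denote the symmetric matrices by $\mathrm{Sym}_n$ and the positive semidefinite ones by $\mathrm{Sym}_n^+$, and put $m\odot n=\operatorname{sym}(m\otimes n)$. The upper left block of $F\in\mathbb R^{3\times3}$ is $F_{2\times2}$. The extension of $S\in\mathrm{Sym}_2$ by zeros is $S^*\in\mathrm{Sym}_3$.

After rescaling the thickness, the energy is
$$E^h(\varphi)=\int_\Omega W\big(x,\nabla_h\varphi\,(G^h)^{-1/2}\big)\,dx,\qquad \varphi\in W^{1,2}(\Omega;\mathbb R^3).$$
We make two assumptions.

**(G)** $G:\bar\omega\to\mathrm{Sym}_3$ is Lipschitz and positive definite. The fields $G^h\in L^\infty(\Omega;\mathrm{Sym}_3)$ satisfy $G^h\to G$ in $L^\infty$ and $(G^h-G)/h\to G_1$ in $L^2$.

**(W)** $W:\Omega\times\mathbb R^{3\times3}\to[0,\infty]$ is Borel, $W(x,RF)=W(x,F)$ for $R\in SO(3)$, and $W(x,F)\ge c\operatorname{dist}^2(F,SO(3))$ with $c>0$. Uniformly in $x$,
$$W(x,\mathrm{Id}+F)=\tfrac12q_3(x,F)+o(|F|^2)\qquad(F\to0),$$
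where the $q_3(x,\cdot)$ are uniformly bounded quadratic forms.

As usual, $q_3$ depends only on $\operatorname{sym}F$ and is uniformly positive definite on $\mathrm{Sym}_3$. Put $P=G^{1/2}$, $P_h=(G^h)^{1/2}$, $g=G_{2\times2}$, and
$$q_2(x,S)=\min\{q_3(x,P^{-1}XP^{-1}):X\in\mathrm{Sym}_3,\ X_{2\times2}=S\}.$$

Let $\mathcal Y=\{y\in W^{2,2}(\omega;\mathbb R^3):\nabla y^T\nabla y=g\}$. For $y\in\mathcal Y$ with unit normal $\nu$, the Cosserat vector
$$b=\nabla y\,g^{-1}(G_{13},G_{23})^T+(\det G/\det g)^{1/2}\,\nu \tag{1}$$
is characterized by $Q:=(\nabla y\,|\,b)\in SO(3)P$. Set $K_y=\operatorname{sym}(\nabla y^T\nabla b)$ and
$$\mathcal I(y)=\min_{S\in L^2(\omega;\mathrm{Sym}_2)}\frac12\int_\Omega q_2\Big(x,\ S(x')+tK_y(x')-\tfrac12G_1(x)_{2\times2}\Big)dx. \tag{2}$$
Put $\mathcal I=+\infty$ outside $\mathcal Y$.

### 1.2 Previous results

The bending theory of plates was derived by Friesecke, James and Müller [4]. It was extended to thickness-independent metrics in [2, 12]. For prestrains with a term of order $h$, the following was known.

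* Schmidt [16] treated $G=\mathrm{Id}$ with $W$ and $G_1$ independent of $x'$.
* Agostiniani, Lucantonio and Lučić [1] treated $G=\mathrm{Id}$ under the condition $\operatorname{curl}\operatorname{curl}\int_J(G_1)_{2\times2}\,dt=0$.
* Lewicka and Lučić [9] treated arbitrary smooth $G$, with homogeneous $W$ and $\int_JG_1\,dt=0$. They noted that the mean may be allowed to be a linear strain, and conjectured that the condition "can be removed altogether" [9, §1.1].
* Padilla-Garza [14] proved the lower bound (2) for smooth $G$ and heterogeneous $W$. He obtained the matching upper bound without a centering condition when $G=\mathrm{Id}$, and stated the case of an arbitrary metric as an open question.

In related work, Hornung and Velčić [6] derived a bending theory for heterogeneous shells under a convexity assumption. Lewicka [8] found all higher-order limits for a fixed three-dimensional metric. In that setting $G_1$ is linear in $t$, so it has zero mean.

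### 1.3 New results

**Theorem 1.** *Assume (G) and (W).*

1. *If $E^h(\varphi^h)\le Ch^2$, then, up to translations and a subsequence, $\varphi^h\to y\in\mathcal Y$ in $W^{1,2}(\Omega)$ and $\nabla_h\varphi^h\to(\nabla y\,|\,b)$ in $L^2$.*
2. *If $\varphi^h\to y$ in $W^{1,2}(\Omega)$, then $\liminf h^{-2}E^h(\varphi^h)\ge\mathcal I(y)$.*
3. *For every $y\in\mathcal Y$ there are $\varphi^h\to y$ in $W^{1,2}(\Omega)$ with $h^{-2}E^h(\varphi^h)\to\mathcal I(y)$.*

*Consequently $h^{-2}\inf E^h\to\min\mathcal I$.*

The new assertion is part 3. Parts 1 and 2 are known for smooth $G$, and we include short proofs under (G).

If $W$ is independent of $t$, set $M_0=\int_J(G_1)_{2\times2}\,dt$ and $M_1=12\int_Jt\,(G_1)_{2\times2}\,dt$. Then
$$\mathcal I(y)=\frac1{24}\int_\omega q_2\big(x',K_y-\tfrac12M_1\big)\,dx'+\frac18\int_\Omega q_2\big(x',(G_1)_{2\times2}-M_0-tM_1\big)\,dx.$$
This is the "bending plus excess" functional of [9]. It is unchanged when an arbitrary function of $x'$ is added to $G_1$.

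Part 3 rests on the following geometric statement.

**Theorem 2.** *Let $y\in W^{2,2}\cap W^{1,\infty}(\omega;\mathbb R^3)$ satisfy $\nabla y^T\nabla y\ge c\,\mathrm{Id}$ with $c>0$. For every $S\in L^2(\omega;\mathrm{Sym}_2)$ there are maps $y_h$ such that*
$$y_h\to y\ \text{ strongly in }W^{2,2}\text{ and in }W^{1,\infty},\qquad \frac{\nabla y_h^T\nabla y_h-\nabla y^T\nabla y}{2h}\to S\ \text{ in }L^2 .$$
*If $S\ge0$, one can take $y_h-y\in C_c^\infty(\omega;\mathbb R^3)$.*

Under the zero-mean hypothesis, $\inf E^h=o(h^2)$ implies $\inf E^h=O(h^4)$ [9, Lemma 5.1]. Our last theorem determines exactly when this implication survives.

**Theorem 3.** *Assume in addition that $G$ and $G_1$ are smooth up to the boundary and that $G^h=G+hG_1+O(h^2)$ uniformly. Put $S=\frac12\int_J(G_1)_{2\times2}\,dt$.*

1. *$\inf E^h=o(h^2)$ if and only if $(G_1)_{2\times2}=2S+2tK_{y_0}$ for some $y_0\in\mathcal Y$.*
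2. *In that case, $\inf E^h=O(h^4)$ if and only if $S=\operatorname{sym}(\nabla y_0^T\nabla V)$ for some $V\in W^{2,2}(\omega;\mathbb R^3)$.*

Thus the linear-strain condition mentioned in [9] is superfluous at order $h^2$ and necessary at order $h^4$. For example, $G^h=\mathrm{Id}+2hS(x')^*$ with $\operatorname{curl}\operatorname{curl}S\not\equiv0$ has minimal energy $o(h^2)$ but not $O(h^4)$.

### 1.4 Method

The usual approach to the upper bound approximates $y$ by smooth isometric immersions and then solves $\operatorname{sym}(\nabla y^T\nabla w)=S$. Neither step is available in general. Smooth isometric immersions need not be dense [3], and the linear equation changes type with the Gauss curvature. See [10] for classes of surfaces on which it is approximately solvable.

We use instead a local microstructure at length scale $\sqrt h$. This leads to a nonlinear cell problem with constant coefficients, which we solve exactly in §2.

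At planar and hyperbolic points, corrugations of Nash–Kuiper type suffice; compare [7, 11, 14]. At parabolic points we use curved folds, of a kind familiar from origami [13]. At elliptic points we use a dilute lattice of slightly non-circular inverted dimples, matched to a displacement given by the Weierstrass $\zeta$-function. Inverted dimples and the energy of their rounded ridges go back to Pogorelov [15]. The point here is that they accommodate an arbitrary mean shear at vanishing cost.

## 2. The cell problem

In §§2–3, $x$ denotes a point of $\mathbb R^2$.

Let $\mathcal T$ be the algebra of real trigonometric polynomials on $\mathbb R^2$ with arbitrary real frequencies. Write $\langle f\rangle$ for the mean value and $\|f\|^2=\langle|f|^2\rangle$. For $A,M\in\mathrm{Sym}_2$, $u\in\mathcal T^2$ and $v\in\mathcal T$, define
$$e_A(u,v)=\operatorname{sym}\nabla u+vA+\tfrac12\nabla v\otimes\nabla v,$$
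$$\Phi_A(M)=\inf_{u,v}\Big(\|e_A(u,v)-M\|^2+\|\nabla^2v\|^2\Big).$$
Smooth doubly periodic pairs may also be used as competitors, since their Fourier series converge in $C^2$.

**Proposition 4.** *For all $A,M\in\mathrm{Sym}_2$,*
$$\Phi_A(M)=\operatorname{dist}^2\big(M,\ \mathrm{Sym}_2^++\mathbb RA\big).$$
*In particular, $\Phi_A(M)=0$ whenever $M\ge0$.*

The lower bound follows from Jensen's inequality, because $\langle e_A(u,v)\rangle\in\mathrm{Sym}_2^++\mathbb RA$.

For the upper bound, note that $\sqrt{\Phi_A}$ is 1-Lipschitz. Adding constants to $v$ shows that $\Phi_A$ is invariant under translation by $\mathbb RA$. It therefore suffices to prove
$$\mathrm{Sym}_2^+\subset Z(A):=\{M:\Phi_A(M)=0\}. \tag{3}$$

### 2.1 Three lemmas

**Lemma 5.** *$Z(A)$ is a closed convex cone containing $\mathbb RA$. Moreover $Z(-A)=Z(A)$, and $Z(L^TAL)=L^TZ(A)L$ for every invertible $L$.*

*Proof.* Closedness and the inclusion of $\mathbb RA$ follow from the remarks above. The two symmetries follow by using $(u,-v)$ and $(L^Tu(Lx),v(Lx))$.

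For $\lambda>0$, the pair $\big(\lambda^{3/2}u(x/\sqrt\lambda),\lambda v(x/\sqrt\lambda)\big)$ gives
$$\Phi_A(\lambda M)\le\lambda^2\|e_A(u,v)-M\|^2+\|\nabla^2v\|^2. \tag{4}$$
Hence $Z(A)$ is a cone. Finally,
$$e_A(u_1+u_2-v_2\nabla v_1,\ v_1+v_2)=e_A(u_1,v_1)+e_A(u_2,v_2)-v_2\nabla^2v_1.$$
Given $M_1,M_2\in Z(A)$, first choose a pair $(u_2,v_2)$ of small cost for $M_2$. Then choose a pair for $M_1$ of such small cost that $\sup|v_2|\,\|\nabla^2v_1\|$ is also small. This shows $M_1+M_2\in Z(A)$. ∎

The next lemma produces a given mean strain by using a much larger strain on a small fraction of the area.

**Lemma 6 (dilution).** *Let $M=m\odot n$ with $n\neq0$. For every competitor $(u,v)$, every $\tau>0$ and every $\Lambda\ge1$,*
$$\Phi_A(M)\le\frac{\Lambda}{\tau^2}\|e_A(u,v)-\tau M\|^2+\frac1\Lambda\|\nabla^2v\|^2. \tag{5}$$

*Proof.* We first show that $\Phi_A(\theta M)\le\theta\,\Phi_A(M)$ for $0<\theta\le1$.

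Let $\chi$ be a Fejér mean of the 1-periodic indicator function of $(0,\theta)$. Then $0\le\chi\le1$ and $\langle\chi^2\rangle\le\langle\chi\rangle=\theta$. By taking the order large, we can make $\|\chi^2-\chi\|$ arbitrarily small. Choose a trigonometric polynomial $X$ with $X'=\theta-\chi$.

For $(u,v)\in\mathcal T^2\times\mathcal T$ and $k>0$, put
$$\chi_k=\chi(k\,n\cdot x),\qquad u_k=\chi_ku+k^{-1}X(k\,n\cdot x)\,m,\qquad v_k=\chi_kv.$$
As $k\to0$ we have, uniformly on $\mathbb R^2$,
$$e_A(u_k,v_k)-\theta M=\chi_k\big(e_A(u,v)-M\big)+\tfrac12(\chi_k^2-\chi_k)\nabla v\otimes\nabla v+O(k),$$
$$\nabla^2v_k=\chi_k\nabla^2v+O(k).$$
For fixed $f\in\mathcal T$ and small $k$, the functions $f$ and $\chi_k^2$ have no common nonzero frequency. Hence $\langle\chi_k^2f\rangle=\langle\chi^2\rangle\langle f\rangle$. Letting $k\to0$, and then $\|\chi^2-\chi\|\to0$, proves the claim.

Applied to $\Lambda M$, the claim gives $\Phi_A(M)\le\Lambda^{-1}\Phi_A(\Lambda M)$. Now apply (4) to $\tau M$ with $\lambda=\Lambda/\tau$. ∎

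**Lemma 7 (rounding a fold).** *Let $(u^\pm,v^\pm)$ be smooth on a region $N\subset\mathbb R^2$, and set*
$$\rho=v^--v^+,\qquad D=u^--u^++\tfrac12\rho\,\nabla(v^++v^-).$$
*For $0<\ell<1$ there is a smooth pair $(u,v)$ on $N$ which equals $(u^\pm,v^\pm)$ where $\pm\rho\ge\ell$, and which satisfies on $\{|\rho|<\ell\}$*
$$|e_A(u,v)-e_A(u^+,v^+)|\le C\big(\ell+|\nabla D|+|D|/\ell\big),\qquad|\nabla^2v|\le C/\ell.$$
*The constant depends only on $|A|$ and the $C^2$ norms of $v^\pm$.*

*Proof.* Fix $a\in C^\infty(\mathbb R)$ with
$$a(r)=r\ \ (r\le-1),\qquad a(r)=0\ \ (r\ge1),\qquad\int_{-1}^1(a')^2=1.$$
Such a function exists. Indeed, the first two conditions define an affine space on which the integral is unbounded, and the integral is less than $1$ for any member with $0\le a'\le1$.

Put $a_\ell(r)=\ell a(r/\ell)$ and $p_\ell(r)=-\frac12\int_r^\infty(a_\ell')^2$. Then $p_\ell=0$ for $r\ge\ell$ and $p_\ell=r/2$ for $r\le-\ell$. Both $a_\ell$ and $p_\ell$ are $O(\ell)$ on $[-\ell,\ell]$. Define
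$$v=v^++a_\ell(\rho),\qquad u=u^+-a_\ell(\rho)\nabla v^+-p_\ell(\rho)\nabla\rho+a_\ell'(\rho)D.$$
This pair has the stated values where $|\rho|\ge\ell$. Since $p_\ell'=\frac12(a_\ell')^2$, differentiation gives
$$e_A(u,v)-e_A(u^+,v^+)=a_\ell(\rho)(A-\nabla^2v^+)-p_\ell(\rho)\nabla^2\rho+a_\ell'(\rho)\operatorname{sym}\nabla D+a_\ell''(\rho)\,D\odot\nabla\rho.$$
Also $\nabla^2v=\nabla^2v^++a_\ell'(\rho)\nabla^2\rho+a_\ell''(\rho)\nabla\rho\otimes\nabla\rho$. Both estimates follow. ∎

By Lemma 5 and Sylvester's law of inertia, it suffices to prove (3) for
$$A=0,\qquad A=e_1\odot e_2,\qquad A=e_1\otimes e_1,\qquad A=\mathrm{Id}.$$

### 2.2 Planar and hyperbolic points

For $\xi,\xi'\in\mathbb R^2$ and $k>0$, take
$$v=\frac2k\sin(k\xi\cdot x),\qquad u=-\frac{\sin(2k\xi\cdot x)}{2k}\,\xi+\frac{2\cos(k\xi\cdot x)}{k^2}\,\xi'.$$
Then
$$e_A(u,v)=\xi\otimes\xi+v\,(A-\xi\odot\xi'),\qquad|v|\le 2/k,\qquad|\nabla^2v|\le2k|\xi|^2. \tag{6}$$
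Letting $k\to0$ shows that $\xi\otimes\xi\in Z(A)$ whenever $A=\xi\odot\xi'$.

For $A=0$ this gives every $\xi\otimes\xi$. For $A=e_1\odot e_2$ it gives $e_1\otimes e_1$ and $e_2\otimes e_2$, in addition to $\pm e_1\odot e_2$. In both cases (3) follows from Lemma 5.

### 2.3 Parabolic points

Let $A=e_1\otimes e_1$. It suffices to show that $\pm e_1\odot e_2$ and $e_2\otimes e_2$ belong to $Z(A)$.

**Shear.** In (6) take $\xi=e_1\pm\kappa e_2$, $\xi'=e_1\mp\kappa e_2$ and $k=\sqrt\kappa$, where $0<\kappa<1$. Then $A-\xi\odot\xi'=\kappa^2e_2\otimes e_2$. By (4) with $\lambda=1/\kappa$,
$$\Phi_A(\pm2e_1\odot e_2+\kappa\,e_2\otimes e_2)=\Phi_A(\xi\otimes\xi/\kappa)\le C\kappa.$$
Letting $\kappa\to0$ gives $\pm e_1\odot e_2\in Z(A)$.

**Axial strain.** Let $c(x_2)=\frac1{10}\sin x_2$. Let $\beta(x_2)$ be a primitive of $\frac1{400}-\frac12(c')^2$; it is $2\pi$-periodic. For $j\in\mathbb Z$, put $r_j=x_1-j$, $c_j=(-1)^jc$, and
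$$v_j=\tfrac12r_j^2+c_j-\tfrac1{12},\qquad u_j=\big(\tfrac1{12}r_j-\tfrac13r_j^3-c_jr_j,\ \ \beta\big).$$
Differentiation gives
$$e_A(u_j,v_j)=M:=\tfrac1{400}\,e_2\otimes e_2.$$

On the strip $j\le x_1\le j+1$, take $(u^-,v^-)=(u_j,v_j)$ and $(u^+,v^+)=(u_{j+1},v_{j+1})$. With $r=x_1-j-\frac12$, we find
$$\rho=r+2c_j,\qquad\tfrac12\nabla(v^++v^-)=re_1,\qquad u^--u^+=-r(r+2c_j)e_1.$$
Thus $D=0$.

For $\ell<\frac14$, the band $\{|\rho|\le\ell\}$ lies strictly inside the strip and occupies the area fraction $2\ell$. Applying Lemma 7 in each strip gives a smooth pair with periods $2$ in $x_1$ and $2\pi$ in $x_2$, such that
$$\|e_A(u,v)-M\|^2\le C\ell^3,\qquad\|\nabla^2v\|^2\le C/\ell.$$
By (5) with $\tau=1$ and $\Lambda=\ell^{-2}$, we get $\Phi_A(M)\le C\ell$. Hence $e_2\otimes e_2\in Z(A)$.

### 2.4 Elliptic points

Let $A=\mathrm{Id}$. Identify points and vectors of $\mathbb R^2$ with complex numbers, and write $s=|z|^2$. For holomorphic $F$,
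$$\operatorname{sym}\nabla F=(\operatorname{Re}F')\,\mathrm{Id},\qquad\nabla\operatorname{Re}F=\overline{F'}.$$

Let $\zeta$ be the Weierstrass zeta function of the lattice $6\mathbb Z+6i\mathbb Z$. Then $\zeta(z)=1/z+f(z)$ with $f$ holomorphic in $|z|<6$. Legendre's relation and $\zeta(iz)=-i\zeta(z)$ give
$$\zeta(z+6)=\zeta(z)+\pi/6,\qquad \zeta(z+6i)=\zeta(z)-i\pi/6.$$
So both $\zeta-\frac\pi{36}\bar z$ and $\zeta'$ are doubly periodic.

In what follows $\tau>0$ is small, and constants do not depend on $\tau$.

**Step 1: outer and inner fields.** Put $F=f-z^3$ and $w=\operatorname{Re}F'$. Define
$$u^+=\tau\zeta,\qquad v^+=-\tau\operatorname{Re}\zeta',$$
$$u^-=(1-s)z+\tau(F-2wz),\qquad v^-=s-1+\tau w.$$
We use the outer pair on $[-3,3]^2\cap\{|z|\ge\frac12\}$ and the inner pair on $\{|z|\le2\}$.

For the outer pair, $e_A(u^+,v^+)=\frac12\nabla v^+\otimes\nabla v^+$. For the inner pair, the terms of order $\tau^0$ and $\tau^1$ in the strain are, respectively,
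$$\big[(1-s)\mathrm{Id}-2z\otimes z\big]+(s-1)\mathrm{Id}+2z\otimes z=0,$$
$$\big[w\,\mathrm{Id}-2w\,\mathrm{Id}-2z\odot\nabla w\big]+w\,\mathrm{Id}+2z\odot\nabla w=0.$$
Therefore
$$|e_A(u^\pm,v^\pm)|\le C\tau^2. \tag{7}$$

**Step 2: the mismatch.** On $N=\{\frac12\le|z|\le2\}$ we have
$$\begin{aligned}
\rho&=s-1+\tau\big(2\operatorname{Re}f'-3\operatorname{Re}z^2-\operatorname{Re}z^{-2}\big),\\
\tfrac12\nabla(v^++v^-)&=z-\tau\big(3\bar z+\bar z^{-3}\big),\\
u^--u^+&=(1-s)z+\tau\big(-z^3-z^{-1}-2z\operatorname{Re}f'+6z\operatorname{Re}z^2\big).
\end{aligned}$$
Hence $D=\tau D_1+\tau^2D_2$, with $D_1$ and $D_2$ smooth and independent of $\tau$. The terms containing $f$ cancel in $D_1$, leaving
$$D_1=-z^3-z^{-1}+3z\operatorname{Re}z^2-z\operatorname{Re}z^{-2}-(s-1)(3\bar z+\bar z^{-3}).$$
Substitute
$$z^{-1}=\frac{\bar z}{s},\qquad\bar z^{-3}=\frac{z^3}{s^3},\qquad 2z\operatorname{Re}z^2=z^3+s\bar z,\qquad 2z\operatorname{Re}z^{-2}=\frac{\bar z}s+\frac{z^3}{s^2}.$$
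The coefficient of $z^3$ becomes $(s^3-3s+2)/(2s^3)$, and that of $\bar z$ becomes $3-\frac{3s}2-\frac3{2s}$. Thus
$$D_1=(s-1)^2\Big(\frac{s+2}{2s^3}\,z^3-\frac3{2s}\,\bar z\Big). \tag{8}$$
In particular, $D_1$ vanishes to second order on the unit circle.

Extend $D_2$ smoothly to $\{|z|\le2\}$ and replace $u^-$ by $u^--\tau^2D_2$. Estimate (7) is preserved, and now $D=\tau D_1$ on $N$.

**Step 3: rounding.** Apply Lemma 7 on $N$ with $\ell=\tau^{4/3}$. For small $\tau$, the radial derivative of $\rho$ on $N$ is at least $\frac12$. The band $\{|\rho|<\ell\}$ therefore has area at most $C\ell$.

On this band $|s-1|\le C\tau$, so (8) gives $|D|\le C\tau^3$ and $|\nabla D|\le C\tau^2$. The strain on the band is consequently bounded by
$$C(\ell+\tau^2+\tau^3/\ell)\le C\ell.$$

Use the inner pair for $|z|\le\frac12$ and the outer pair for $|z|\ge2$. This gives a smooth pair $(u,v)$ on $[-3,3]^2$ with
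$$\int|e_A(u,v)|^2\le C(\tau^4+\ell^3)\le C\tau^4,\qquad\int|\nabla^2v|^2\le C/\ell=C\tau^{-4/3}.$$

**Step 4: periodicity and dilution.** Put $\tilde u=u-\tau\frac\pi{36}\bar z$. Near the boundary of the square, $(\tilde u,v)$ agrees with the periodic pair $\tau\big(\zeta-\frac\pi{36}\bar z,\,-\operatorname{Re}\zeta'\big)$. It therefore extends smoothly and periodically to $\mathbb R^2$. Let
$$M=\tfrac\pi{36}\operatorname{diag}(-1,1)=\tfrac\pi{36}(e_2-e_1)\odot(e_2+e_1).$$
On the square, $e_A(\tilde u,v)-\tau M=e_A(u,v)$. So (5) with $\Lambda=\tau^{-5/3}$ yields
$$\Phi_A(M)\le C\big(\Lambda\tau^2+\Lambda^{-1}\tau^{-4/3}\big)\le C\tau^{1/3}.$$

Hence $M\in Z(\mathrm{Id})$. By Lemma 5, $Z(\mathrm{Id})$ is a rotation-invariant convex cone containing $\mathbb R\,\mathrm{Id}$. It thus contains all trace-free matrices, and so equals $\mathrm{Sym}_2$. This completes the proof of (3) and of Proposition 4. ∎

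## 3. Proof of Theorem 2

Let $\mu_\varepsilon$ be a standard radial mollifier supported in $B_\varepsilon$. Sobolev functions on $\omega$ are extended to $\mathbb R^2$ by a fixed bounded linear extension operator before they are mollified.

**Lemma 8.** *Let $f_\varepsilon\to f$ in $W^{1,2}(\mathbb R^2)$, and put $\tilde f_\varepsilon=\mu_\varepsilon*f_\varepsilon$. Then*
$$\|\tilde f_\varepsilon-f_\varepsilon\|_{L^2}=o(\varepsilon),\qquad\nabla\tilde f_\varepsilon\to\nabla f\ \text{ in }L^2,\qquad\|\nabla^2\tilde f_\varepsilon\|_{L^2}\le C/\varepsilon,$$
$$\varepsilon^2\|\nabla\tilde f_\varepsilon\|_{L^\infty}^2+\sup_x\ \varepsilon^{-2}\int_{B_\varepsilon(x)}|f_\varepsilon-\tilde f_\varepsilon(x)|^2\ \longrightarrow\ 0. \tag{9}$$

*Proof.* For every $\psi\in W^{1,2}$ we have $\|\mu_\varepsilon*\psi-\psi\|_{L^2}\le\varepsilon\|\nabla\psi\|_{L^2}$. For $\psi\in C_c^\infty$ the left side is $O(\varepsilon^2)$. The first assertion follows by density, and the next two are standard.

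By the Cauchy–Schwarz and Poincaré inequalities, the expression in (9) is at most $C\sup_x\int_{B_\varepsilon(x)}|\nabla f_\varepsilon|^2$. This tends to zero because $\nabla f_\varepsilon$ converges in $L^2$. ∎

Let $y$ be as in Theorem 2, with unit normal $\nu$. In this section put
$$g=\nabla y^T\nabla y,\qquad T=\nabla y\,g^{-1},\qquad A=\nabla y^T\nabla\nu.$$
Then $\nu,T\in W^{1,2}\cap L^\infty$ and $A\in L^2(\omega;\mathrm{Sym}_2)$. Also $\nabla y^T\nu=0$ and $\nabla y^TT=\mathrm{Id}$.

Assume first that $S\ge0$, and fix $\eta>0$.

**Step 1: finitely many cell fields.** For a fixed pair $(u,v)\in\mathcal T^2\times\mathcal T$, the set
$$\big\{(A',M):\ \|e_{A'}(u,v)-M\|^2+\|\nabla^2v\|^2<\eta\big\}$$
is open. By Proposition 4 these sets cover $\mathrm{Sym}_2\times\mathrm{Sym}_2^+$. Take a countable subcover and pull it back by the measurable map $(A,S)$.

By inner regularity, there are disjoint compact sets $K_1,\dots,K_n\subset\omega$ and pairs $(u_j,v_j)$ such that
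$$\|e_{A(x)}(u_j,v_j)-S(x)\|^2+\|\nabla^2v_j\|^2<\eta\quad(x\in K_j),\qquad\int_{\omega\setminus\bigcup K_j}|S|^2<\eta. \tag{10}$$
Here $\|\cdot\|$ acts on the cell variable, with $x$ fixed.

Choose $\chi_j\in C_c^\infty(\omega;[0,1])$ with disjoint supports and $\chi_j=1$ on $K_j$. With $\varepsilon=\sqrt h$, put
$$V(x)=\varepsilon^2\sum_j\chi_j(x)v_j(x/\varepsilon),\qquad U(x)=\varepsilon^3\sum_j\chi_j(x)u_j(x/\varepsilon).$$
Then $|\nabla^kV|\le C\varepsilon^{2-k}$ and $|\nabla^kU|\le C\varepsilon^{3-k}$ for $k=0,1,2$. Define
$$S_\varepsilon=\varepsilon^{-2}\big(\operatorname{sym}\nabla U+VA+\tfrac12\nabla V\otimes\nabla V\big).$$

Derivatives of the $\chi_j$ contribute $O(\varepsilon)$ to $S_\varepsilon$ and $\nabla^2V$, uniformly. By the Riemann–Lebesgue lemma,
$$\int_\omega|S_\varepsilon-S|^2+|\nabla^2V|^2\ \longrightarrow\ \int_\omega\Psi,$$
where $\Psi=|S|^2$ outside the supports of the $\chi_j$, and on $\operatorname{supp}\chi_j$,
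$$\Psi(x)=\Big\|\chi_j(x)\big(\operatorname{sym}\nabla u_j+v_jA(x)\big)+\tfrac12\chi_j(x)^2\,\nabla v_j\otimes\nabla v_j-S(x)\Big\|^2+\chi_j(x)^2\|\nabla^2v_j\|^2.$$
On $K_j$ we have $\Psi<\eta$. Everywhere $\Psi\le C(1+|A|^2+|S|^2)$, with $C$ independent of the cutoffs. Choosing the supports sufficiently close to the $K_j$ and using (10), we obtain
$$\lim_{\varepsilon\to0}\int_\omega|S_\varepsilon-S|^2+|\nabla^2V|^2\le(|\omega|+2)\eta. \tag{11}$$

**Step 2: the perturbation.** Let $\nu_\varepsilon=\mu_\varepsilon*\nu$ and $T_\varepsilon=\mu_\varepsilon*T$, and set
$$w=V\nu_\varepsilon+T_\varepsilon U\in C_c^\infty(\omega;\mathbb R^3).$$
For small $\varepsilon$, we have $|\nu_\varepsilon|\le1$ and $|T_\varepsilon|\le C$ on the supports of the $\chi_j$. Lemma 8 and the bounds on $U$ and $V$ give
$$\|w\|_{W^{1,\infty}}\le C\varepsilon,\qquad\|\nabla^2w\|_{L^2}\le\|\nabla^2V\|_{L^2}+C\varepsilon,$$
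$$\nabla w=\nu\otimes\nabla V+V\nabla\nu+T\nabla U+o_{L^2}(\varepsilon^2).$$
The last line uses $\|\nu_\varepsilon-\nu\|_{L^2}=o(\varepsilon)$. It follows that
$$\operatorname{sym}(\nabla y^T\nabla w)=VA+\operatorname{sym}\nabla U+o_{L^2}(\varepsilon^2),\qquad\nabla w^T\nabla w=\nabla V\otimes\nabla V+O_{L^2}(\varepsilon^3).$$
Therefore
$$\frac{\nabla(y+w)^T\nabla(y+w)-g}{2h}=S_\varepsilon+o_{L^2}(1).$$
By (11), a diagonal argument in which $\eta\to0$ slowly as $h\to0$ proves the theorem for $S\ge0$.

**Step 3: general $S$.** If $S$ is bounded, choose a constant $\lambda$ with $S+\lambda g\ge0$. Let $y_h$ realize $S+\lambda g$. Then $(1-\lambda h)y_h$ realizes $S$. Bounded fields are dense in $L^2$, so a further diagonal argument finishes the proof. ∎

## 4. Proof of Theorem 1

### 4.1 Recovery sequences

Let $y\in\mathcal Y$, let $S$ be the minimizer in (2), and take $y_h$ from Theorem 2. Denote the unit normal of $y_h$ by $\nu_h$.

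By (1), $Q=(\nabla y\,|\,\nu)B$ for a Lipschitz matrix field $B$ whose first two columns are $e_1$ and $e_2$. Define $b_h$ by
$$Q_h=(\nabla y_h\,|\,b_h):=(\nabla y_h\,|\,\nu_h)B.$$
The normal is a smooth function of the gradient on matrices of rank two. Hence $Q_h\to Q$ in $W^{1,2}$ and in $L^\infty$. Moreover,
$$\frac{Q_h^TQ_h-G}{2h}\to B^TS^*B\ \text{ in }L^2,\qquad(B^TS^*B)_{2\times2}=S. \tag{12}$$

Put $\tilde y_h=\mu_h*y_h$, $\tilde b_h=\mu_h*b_h$ and $\tilde Q_h=(\nabla\tilde y_h\,|\,\tilde b_h)$. For a fixed $d\in C^\infty(\bar\Omega;\mathbb R^3)$, set
$$\varphi^h=\tilde y_h+ht\,\tilde b_h+h^2d.$$
Then $\varphi^h\to y$ in $W^{1,2}$, and
$$F_h:=\nabla_h\varphi^h=\tilde Q_h+h\,(t\nabla\tilde b_h\,|\,\partial_td)+O(h^2).$$
Lemma 8 gives
$$(F_h-Q_h)/h\to H:=(t\nabla b\,|\,\partial_td)\quad\text{in }L^2. \tag{13}$$

We also need a uniform estimate, because $W$ may be infinite away from $SO(3)$. Since $\omega$ is Lipschitz, $|B_h(x')\cap\omega|\ge ch^2$ for all $x'\in\omega$. On that set, $Q_h$ is within distance $o(1)$ of $SO(3)P(x')$, uniformly in $x'$. By (9), so is $\tilde Q_h(x')$. Also $h\|\nabla\tilde b_h\|_{L^\infty}\to0$ by (9). Thus
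$$\|\operatorname{dist}(F_h,SO(3)P)\|_{L^\infty}\to0. \tag{14}$$

In particular, $F_h$ is uniformly bounded, and it converges to $Q$ in measure. From (12), (13) and (G),
$$\frac{F_h^TF_h-G^h}{2h}\to X_d:=\operatorname{sym}(Q^TH)+B^TS^*B-\tfrac12G_1\quad\text{in }L^2.$$
By (14), polar decomposition gives $F_hP_h^{-1}=R_h(\mathrm{Id}+hX_h)$, where $R_h\in SO(3)$, $X_h$ is symmetric, and $hX_h\to0$ uniformly. The last display then implies $X_h\to P^{-1}X_dP^{-1}$ in $L^2$. By (W),
$$h^{-2}E^h(\varphi^h)\to\frac12\int_\Omega q_3(x,P^{-1}X_dP^{-1})\,dx. \tag{15}$$

We have $(X_d)_{2\times2}=S+tK_y-\frac12(G_1)_{2\times2}$, and $d$ enters $X_d$ only through the term $(Q^T\partial_td)\odot e_3$. The fields $Q^T\partial_td$ are dense in $L^2(\Omega;\mathbb R^3)$. By the definition of $q_2$, the infimum over $d$ of the limit in (15) is therefore $\mathcal I(y)$. A diagonal argument proves part 3.

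### 4.2 Approximation by rotations

We use the rigidity theorem of [4]. For a bounded connected Lipschitz domain $\mathcal U\subset\mathbb R^3$ and $\phi\in W^{1,2}(\mathcal U;\mathbb R^3)$,
$$\min_{R\in SO(3)}\|\nabla\phi-R\|_{L^2}\le C(\mathcal U)\,\|\operatorname{dist}(\nabla\phi,SO(3))\|_{L^2}.$$
The constant is invariant under dilations, and it is uniform over uniformly bi-Lipschitz images of a fixed domain [5]. The following consequence is in the manner of [4, 9].

Consider the squares $\sigma$ of the grid $h\mathbb Z^2$ whose concentric triples $3\sigma$ lie in $\omega$. Let $\omega_h$ be their union, and let $x_\sigma$ be the centre of $\sigma$.

**Lemma 9.** *Let $\delta_h\to0$ and $F_h\in L^\infty(\Omega;\mathbb R^{3\times3})$. Suppose that for each $\sigma$ there is a map $\psi_\sigma$ on $3\sigma\times J$ with $|\nabla_h\psi_\sigma-F_h|\le C\delta_h$, such that $(x',x_3)\mapsto\psi_\sigma(x',x_3/h)$ is bi-Lipschitz with uniform constants. Suppose also that*
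$$\|\operatorname{dist}(\nabla_h\varphi^h,SO(3)F_h)\|_{L^2(\Omega)}\le C\delta_h.$$
*Then there are $R_h:\omega_h\to SO(3)$ and matrix fields $\hat R_h$ such that, for every $\omega'\Subset\omega$ and all small $h$,*
$$\|\nabla_h\varphi^h-R_hF_h\|_{L^2(\omega_h\times J)}+\|\hat R_h-R_h\|_{L^2(\omega')}+h\|\nabla\hat R_h\|_{L^2(\omega')}\le C\delta_h.$$
*The constant does not depend on $\omega'$.*

*Proof.* Apply the rigidity theorem to $\varphi^h\circ\psi_\sigma^{-1}$ and change variables. This gives $R_\sigma\in SO(3)$ with
$$\int_{3\sigma\times J}|\nabla_h\varphi^h-R_\sigma F_h|^2\le C\int_{3\sigma\times J}\Big(\operatorname{dist}^2(\nabla_h\varphi^h,SO(3)F_h)+\delta_h^2\Big).$$
The triples have bounded overlap, and $F_h^{-1}$ is uniformly bounded on them. Comparing the estimates for adjacent squares and summing gives
$$\sum_{\sigma\sim\sigma'}h^2|R_\sigma-R_{\sigma'}|^2\le C\delta_h^2.$$
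Take $R_h=R_\sigma$ on $\sigma$, and let $\hat R_h$ be the bilinear interpolant of the values $R_\sigma$ at the centres. ∎

### 4.3 Compactness and lower bound

Let $E^h(\varphi^h)\le Ch^2$. By (G), $(P_h-P)/h\to P_1$ in $L^2$, where $PP_1+P_1P=G_1$. Together with (W), this gives
$$\|\operatorname{dist}(\nabla_h\varphi^h,SO(3)P)\|_{L^2}\le Ch.$$
Apply Lemma 9 with $F_h=P$, $\delta_h=h$ and $\psi_\sigma=P(x_\sigma)(x',ht)^T$. Along a subsequence, $R_h\to R$ in $L^2_{\rm loc}$ for some $R\in W^{1,2}(\omega;SO(3))$. Hence $\nabla_h\varphi^h\to RP$ locally in $L^2$.

The convergence holds on all of $\Omega$, because $\nabla_h\varphi^h$ is the sum of a uniformly bounded field and a field tending to zero in $L^2$. By Poincaré's inequality, $\varphi^h$ converges in $W^{1,2}$, up to translations, to a map $y$ independent of $t$. Since $RP=(\nabla y\,|\,b)\in W^{1,2}$, we have $y\in\mathcal Y$. This proves part 1.

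For part 2, we may pass to a subsequence that realizes the lower limit and assume $E^h(\varphi^h)\le Ch^2$. Put $Z_h=(R_h^T\nabla_h\varphi^h-P)/h$ on $\omega_h\times J$, and $Z_h=0$ elsewhere. Along a further subsequence, $Z_h\rightharpoonup Z$ in $L^2$. For $\alpha=1,2$, locally in the sense of distributions,
$$\partial_t(R_hZ_he_\alpha)=\partial_\alpha(h^{-1}\partial_t\varphi^h)\to\partial_\alpha b.$$
Since $PZ=Q^TRZ$, it follows that $\operatorname{sym}(PZ)_{2\times2}=S_0(x')+tK_y$ for some $S_0\in L^2(\omega;\mathrm{Sym}_2)$.

On $\omega_h\times J$ we have $R_h^T\nabla_h\varphi^hP_h^{-1}=\mathrm{Id}+hX_h$, where
$$X_h=\Big(Z_h-\frac{P_h-P}h\Big)P_h^{-1}\rightharpoonup X=(Z-P_1)P^{-1}.$$
Expand $W$ on the part of $\omega_h\times J$ where $|X_h|\le h^{-1/2}$. The complement of this set in $\Omega$ has vanishing measure. Weak lower semicontinuity therefore gives
$$\liminf h^{-2}E^h(\varphi^h)\ge\frac12\int_\Omega q_3(x,X)\ge\frac12\int_\Omega q_2\big(x,S_0+tK_y-\tfrac12(G_1)_{2\times2}\big)\ge\mathcal I(y).$$
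This proves part 2. The convergence of the infima is the standard consequence of parts 1–3. ∎

## 5. Proof of Theorem 3

Part 1 follows from Theorem 1 and the positive definiteness of $q_2$.

Assume its condition holds. Then $K_{y_0}$ is smooth, so $y_0$ and its frame $Q_0=(\nabla y_0\,|\,b_0)$ are smooth up to the boundary. Indeed, $K_{y_0}$ and $G$ determine the second fundamental form, and one bootstraps in the Gauss formula for $\nabla^2y_0$ [9, Lemma 3.1 and Theorem 3.2].

Following [9, §5], choose a smooth field $d_0$ with
$$\operatorname{sym}\big(Q_0^T(t\nabla b_0\,|\,\partial_td_0)\big)=\tfrac12G_1-S^*.$$
The upper left block of this identity holds by assumption, and the other entries determine $\partial_td_0$. The map $Y^h=y_0+htb_0+h^2d_0$ then satisfies
$$(\nabla_hY^h)^T\nabla_hY^h=G^h-2hS^*+O(h^2). \tag{16}$$

**Sufficiency.** Suppose $S=\operatorname{sym}(\nabla y_0^T\nabla V)$ with $V\in W^{2,2}$. Define $p\in W^{1,2}(\omega;\mathbb R^3)$ by
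$$\operatorname{sym}(Q_0^TH)=S^*,\qquad H=(\nabla V\,|\,p).$$
With tildes denoting mollification at scale $h$, set $\varphi^h=Y^h+h\tilde V+h^2t\tilde p$. Then
$$\nabla_h\varphi^h=\nabla_hY^h+h\tilde H+h^2(t\nabla\tilde p\,|\,0).$$
We have
$$\|\tilde H-H\|_{L^2}\le Ch,\qquad\|\tilde H\|_{L^4}+\|\nabla\tilde H\|_{L^2}\le C,$$
$$\|\tilde H\|_{L^\infty}\le Ch^{-1/2},\qquad\|\nabla\tilde H\|_{L^\infty}\le Ch^{-1}.$$
Thus $\nabla_h\varphi^h\to Q_0$ uniformly, and (16) gives $\|(\nabla_h\varphi^h)^T\nabla_h\varphi^h-G^h\|_{L^2}\le Ch^2$. By polar decomposition and (W), $E^h(\varphi^h)\le Ch^4$.

**Necessity.** Suppose $E^h(\varphi^h)\le Ch^4$. Put
$$N=Q_0^{-T}S^*Q_0^{-1},\qquad F_h=(\mathrm{Id}+hN)\nabla_hY^h.$$
By (16), $F_h^TF_h=G^h+O(h^2)$, and $\det F_h>0$ for small $h$. Therefore
$$\|\operatorname{dist}(\nabla_h\varphi^h,SO(3)F_h)\|_{L^2}\le Ch^2.$$

Lemma 9 applies with $\delta_h=h^2$ and $\psi_\sigma=(\mathrm{Id}+hN(x_\sigma))Y^h$. In the unscaled variables these maps are uniformly bi-Lipschitz, because their gradients equal $Q_0(x_\sigma)+O(h)$ on a convex set. We obtain $\|\nabla\hat R_h\|_{L^2(\omega')}\le Ch$, with $C$ independent of $\omega'$.

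Let $\bar R_h$ be a rotation nearest to the average of $\hat R_h$ over a fixed disc compactly contained in $\omega$. By the Poincaré inequality and Rellich's theorem, along a subsequence
$$\Sigma_h:=\frac{\bar R_h^TR_h-\mathrm{Id}}h\to\Sigma\quad\text{in }L^2_{\rm loc},\qquad\nabla\Sigma\in L^2(\omega).$$
Since $\omega$ is Lipschitz, $\Sigma\in W^{1,2}(\omega)$. The identity $2\operatorname{sym}\Sigma_h=-h\Sigma_h^T\Sigma_h$ shows that $\Sigma$ is skew-symmetric.

Finally, put $V_h=h^{-1}\int_J(\bar R_h^T\varphi^h-Y^h)\,dt$. The first estimate in Lemma 9 gives
$$\nabla V_h\to(\Sigma+N)\nabla y_0\quad\text{in }L^2_{\rm loc}.$$
The limit is a gradient and belongs to $W^{1,2}(\omega)$, so it equals $\nabla V$ for some $V\in W^{2,2}(\omega;\mathbb R^3)$. As $\Sigma$ is skew-symmetric,
$$\operatorname{sym}(\nabla y_0^T\nabla V)=\nabla y_0^TN\nabla y_0=S.$$
This proves Theorem 3. ∎
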